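\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{pro}[prop]{Problem}
\newtheorem{prob}[prop]{Open Problem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defin}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\title{A solution to the Oberwolfach problem\\ with prescribed symmetries for all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Oberwolfach problem $OP(F)$ asks to split a complete graph into copies of a spanning $2$-regular graph $F$. For infinite $F$, Costa found solutions invariant under any involution free group of the right cardinality. We prove the finite counterpart. For every large odd $v$, a group acts faithfully on some solution of every instance of order $v$ if and only if its order is odd and divides $(v-1)/2$. We also show that every large instance of order $v\not\equiv1\pmod 4$ has a solution whose factors are the translates of a single one under a cyclic group, and we determine which large instances have a cyclic $1$-rotational solution. The proofs do not use the asymptotic solution of Glock, Joos, Kim, K\"uhn and Osthus, which is the case of the trivial group.
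\end{abstract}
\noindent{\bfseries Keywords}: Oberwolfach Problem, Rotational Factorizations, Difference Methods, Absorption.

\noindent{\bfseries MSC}: 05C70, 05B30, 05E18

\section{Introduction}
Unless we say otherwise, graphs are finite and simple. We write $K_v^*$ for the complete graph $K_v$ when $v$ is odd, and for $K_v$ minus a perfect matching when $v$ is even. A $2$-factor of a graph is a spanning subgraph all of whose degrees equal $2$.

\begin{defin}
\begin{itemize}
\item An \emph{$F$-factorization} of a graph is a partition of its edges into $2$-factors isomorphic to $F$. Its \emph{automorphisms} are the permutations of the vertices that map factors to factors.
\item An $F$-factorization is \emph{$k$-rotational} under a group of automorphisms if the group fixes one vertex and has $k$ orbits, all regular, on the others.
\end{itemize}
\end{defin}

The following problem was posed by Ringel in 1967 for odd $v$, and later extended to even $v$.

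\begin{pro}
For a $2$-regular graph $F$ of order $v$, the Oberwolfach problem $OP(F)$ is to find an $F$-factorization of $K_v^*$.
\end{pro}

Among the cases settled by explicit constructions are those of bipartite $F$ (Bryant and Danziger, 2011 \cite{BD}), of two cycles (Traetta, 2013 \cite{T}) and of an infinite set of orders (Bryant and Scharaschkin, 2009 \cite{BS}); see the survey \cite{survey}. Solutions exist for all large $v$ (Glock, Joos, Kim, K\"uhn and Osthus, 2021 \cite{GJKKO}; see also Keevash and Staden, 2022 \cite{KS}). These last two papers give no information on automorphisms.

Much of the constructive work, in contrast, rests on symmetry: one finds a base factor and lets a group produce the rest. The theory of $1$-rotational solutions is due to Buratti and Rinaldi (2008 \cite{BR}). Such solutions are known for several special cycle structures, in particular when $F$ has a suitable involution and one very long cycle (Buratti and Traetta, 2012 \cite{BT}; Burgess, Danziger and Traetta, 2022 \cite{BDT}). Computer searches for $1$-rotational, $2$-rotational and closely related solutions have dealt with the orders up to $60$ (Deza, Franek, Hua, Meszka and Rosa, 2010 \cite{DFHMR}; Salassa, Dragotto, Traetta, Buratti and Della Croce, 2021 \cite{SDTBD}). For infinite $F$ the method always works. Costa \cite{C} proved that every involution free group of cardinality $|V(F)|$ acts regularly on a solution to $OP(F)$, and that this fails for some $F$ if the group has an involution. It is natural to ask what is true in the finite case.

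\begin{pro}
Which groups act on a solution of every instance of a given order? Which instances have a $1$-rotational solution?
\end{pro}

For all $v$ above an absolute constant, which we do not compute, we prove the following.
\begin{itemize}
\item For odd $v$, the groups acting faithfully on a solution of every instance of order $v$ are exactly those whose order is odd and divides $(v-1)/2$ (Theorem \ref{class}).
\item For $v\not\equiv 1\pmod4$, every instance has a solution on which a cyclic group permutes the factors sharply transitively. For $v\equiv3\pmod4$ there is a $2$-rotational solution under every group of order $(v-1)/2$ (Theorem \ref{trans}).
\item The two necessary conditions given in \cite{SDTBD} for a $1$-rotational solution under a cyclic group are sufficient (Theorem \ref{onerot}).
\end{itemize}

In Section 2 we set up the difference method and state a general labelling result, Proposition \ref{main}, which is proved in Section 3. Section 4 contains the first two theorems and Section 5 the third. The proof of Proposition \ref{main} is by absorption with the template of Montgomery \cite{M}. This strategy was applied to finite groups by M\"uyesser and Pokrovskiy \cite{MP}, and by M\"uyesser \cite{Mu} to orthomorphisms with cycles of a prescribed length. We follow its general outline, but need none of the results of \cite{MP,Mu}.

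\section{Difference Graphs}
Groups are written multiplicatively. We call a group \emph{admissible} if it has the form $\Gamma=G\times\Z_{2^s}$ with $|G|$ odd and $s\ge0$. This includes all groups of odd order and all abelian groups with one involution. Put $N=|\Gamma|$.

The squares of $\Gamma$ form a normal subgroup $\Gamma_0$ of index at most $2$. Let $\chi:\Gamma\to\Z_2$ be the homomorphism with kernel $\Gamma_0$; we call $\chi(x)$ the \emph{parity} of $x$. If $s\geq1$, then $\Gamma$ has a unique involution $\tau$, which is central, and $\tau$ is odd exactly when $s=1$. No element has more than two square roots. Since $xax=b$ is equivalent to $(xa)^2=ba$, it follows that
\begin{equation}\label{quad}
\text{for all $a,b\in\Gamma$ the equation $xax=b$ has at most two solutions.}
\end{equation}

Let $S$ be a set of $\sigma$ \emph{sides}. A \emph{point} is a pair $x_i=(x,i)\in\Gamma\times S$, and $\Gamma$ acts on points by $x_i\mapsto(xg)_i$. Any further vertices, denoted by $\infty$ or $\infty'$, are fixed by $\Gamma$.

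\begin{defin}
The \emph{colour} of an edge $\{x_i,y_j\}$ is its $\Gamma$-orbit, written $[xy^{-1}]_{ij}$. The colour $[d]_{ij}$ has parity $\chi(d)$. It is \emph{proper} unless $i=j$ and $d^2=1$.
\end{defin}

We have $[d]_{ij}=[d^{-1}]_{ji}$, and there are no other identifications. A proper colour is a regular orbit, whereas $[\tau]_{ii}$ is a perfect matching of side $i$. There are $N$ proper colours between two different sides and $\lfloor (N-1)/2\rfloor$ within each side. The difference method is the following standard observation.

\begin{prop}\label{diff}
Let $\Gamma$ act on a graph so that all orbits of edges are regular. If some $2$-factors together contain exactly one edge of each orbit, then their translates partition the edges, and $\Gamma$ permutes these translates semiregularly.
\end{prop}

As observed in \cite{C}, the single base factor on a single orbit that works for infinite graphs has too many edges in the finite case. We shall use instead $\lambda$ base graphs on $\sigma$ sides, with labels counted modulo a subgroup $T$, where
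\[
(\sigma,\lambda,T)=(2,1,\{1\}),\quad(4,2,\{1\})\quad\text{or}\quad(1,1,\langle\tau\rangle).
\]
We call these the three \emph{formats}. In each of them $2\lambda=\sigma|T|$.

Fix a format. Let $H$ be a graph of maximum degree at most $2$ which is the disjoint union of \emph{layers} $H_1,\dots,H_\lambda$. We label its vertices with points. A vertex of $H_a$ labelled $x_i$ \emph{occupies} the \emph{seat} $(a,i,xT)$, and an edge with labelled ends occupies its colour. Seats and proper colours are both called \emph{resources}.

A set $P$ of \emph{pinned} vertices is labelled in advance. We require that pinned vertices of the same layer have distinct labels, that the edges inside $P$ have distinct proper colours, and that all the other vertices, called \emph{free}, have degree $2$. Let $n_{ai}$ be the number of seats $(a,i,xT)$ not occupied by a pinned vertex. Let $d_{ai}$ be the sum of the degrees of the pinned vertices of $H_a$ on side $i$.

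\begin{prop}\label{main}
There are $\eps>0$ and $N_0$ such that the following holds for every admissible group of order $N\ge N_0$. Let $H$ and $P$ be as above, with $|P|\le\eps N$. Let $\cC$ consist of all but at most $\eps N$ proper colours, and include the colours of the edges inside $P$. Assume that:
\begin{itemize}
\item[(C1)] each layer $H_a$ has $\sum_i n_{ai}$ free vertices;
\item[(C2)] there are integers $e^a_{ij}=e^a_{ji}$ such that $\sum_a e^a_{ij}$ is the number of colours of $\cC$ between the sides $i$ and $j$, $|e^1_{ij}-e^\lambda_{ij}|\le\eps N$, and $2n_{ai}+d_{ai}=2e^a_{ii}+\sum_{j\ne i}e^a_{ij}$;
\item[(C3)] the number of odd colours in $\cC$ is congruent to $\sum_{u\in P}\deg(u)\chi(u)$ modulo $2$, where $\chi(u)$ is the parity of the label of $u$.
\end{itemize}
Then the free vertices can be labelled so that they occupy each remaining seat exactly once, and the edges of $H$ occupy each colour of $\cC$ exactly once and no other colour.
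\end{prop}

Condition (C3) is void when $N$ is odd. When $\lambda=1$, all three conditions are clearly necessary.

\section{Proof of Proposition \ref{main}}
In this section $\eps$ is sufficiently small and $N$ is sufficiently large. Constants in $O(\cdot)$ are absolute unless a dependence is shown. Besides the inequalities of Chebyshev and McDiarmid \cite{McD}, we need two known results.

\begin{thm}[Kahn {\cite[Theorem 1.2]{K}}]\label{kahn}
For all $k$ and $\eta>0$ there is $\theta>0$ with the following property. Give non-negative weights to the edges of a hypergraph whose edges have size at most $k$. Suppose that the weight through each vertex is at most $1$, and that the weight through each pair of vertices is less than $\theta$. Then there is a matching whose size is at least $1-\eta$ times the total weight.
\end{thm}

\begin{thm}[Montgomery {\cite[Lemma 2.8]{M}}]\label{template}
For all large $m$ and all $0\le t\le m$ there is a bipartite graph of maximum degree at most $100$ with parts $J$ and $Y\sqcup Z$, where $|J|=3m$, $|Y|=2m$ and $|Z|=m+t$, such that for every $Z'\subseteq Z$ of size $m$ there is a perfect matching between $J$ and $Y\cup Z'$.
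\end{thm}

The cited lemma is the case $t=m$; the other cases follow by deleting vertices of $Z$. We shall also use the following simple fact repeatedly.

\begin{lem}\label{greedy}
Fix a layer, a side $i$, a set $Q$ of resources and at most $101$ distinct points. For all but $O(|Q|+1)$ elements $x\in\Gamma$, the seat of $x_i$ and the colours joining $x_i$ to the given points are distinct resources outside $Q$.
\end{lem}
\begin{proof}
As $x$ varies, each of these seats and colours takes any given value at most twice, and each colour is improper at most twice. The colours joining $x_i$ to distinct points $y_j$ and $z_l$ can agree only if $i=j=l$ and $xy^{-1}=zx^{-1}$. By \eqref{quad} this holds for at most two values of $x$.
\end{proof}

\subsection{Types}
The \emph{type} of a point $x_i$ is the pair $(i,\chi(x))$. There are at least $N/2$ points of each type. We divide the resources into \emph{classes}. The proper colours of a given parity between two given (possibly equal) sides form a class. So do the seats $(a,i,xT)$ with $a$ and $i$ given and $x$ in a given coset of $\Gamma_0T$. There are $O(1)$ classes, each of size between $N/5$ and $N$.

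The \emph{elements} of $H$ are its free vertices and its edges not inside $P$. The \emph{available} resources are the seats and the colours of $\cC$ that are not occupied within $P$. Only $O(\eps N)$ resources are unavailable.

A \emph{typing} assigns a type to every vertex of $H$, pinned vertices getting the type of their label. It determines the class of the resource that each element will occupy; we call this the class of the element.

A \emph{cherry} is a path of three free vertices, with a centre and an ordered pair of ends. Its \emph{pattern} consists of its layer and the types of its three vertices. If its ends are adjacent, the edge between them also counts as an edge of the cherry. A family of cherries is \emph{separated} if they are disjoint and no edge joins two of them.

\begin{lem}\label{typing}
For some absolute constant $\kappa>0$ there is a typing such that:
\begin{itemize}
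\item[1)] every class has as many elements as available resources;
\item[2)] some separated family contains at least $\kappa N$ cherries of each pattern.
\end{itemize}
\end{lem}
\begin{proof}
Each layer has $\sigma N/|T|-O(\eps N)\ge N/3$ free vertices. Choosing centres greedily at mutual distance at least $4$, we find a separated family with at least $N/30$ cherries in each layer.

Give the free vertices independent uniformly random types. All the counts considered below have variance $O(N)$, so we can fix an outcome in which they are within $\eps N$ of their means. Then each pattern occurs at least $2\kappa N$ times in the family, for an absolute $\kappa>0$. Since $2\lambda=\sigma|T|$, the number of edges of $H_a$ between the sides $i$ and $j$ is $N/\lambda+O(\eps N)$ for $i\neq j$, and $N/(2\lambda)+O(\eps N)$ for $i=j$. By (C2) the same is true of $e^a_{ij}$. Likewise 1) holds with an error of $O(\eps N)$.

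We remove the errors by $O(\eps N)$ \emph{moves}, each of which changes the type of the centre of a new cherry of the family. As $\eps$ is small compared with $\kappa$, cherries of every pattern remain at our disposal throughout, and 2) survives.

\emph{Sides.} Fix a layer $a$. For each unordered pair $ij$, let $D_{ij}$ be $e^a_{ij}$ minus the current number of edges of $H_a$ between the sides $i$ and $j$. By (C2),
\begin{equation}\label{degD}
2D_{ii}+\sum_{j\neq i}D_{ij}=2\bigl(n_{ai}-\#\{\text{free vertices of $H_a$ on side $i$}\}\bigr).
\end{equation}
Hence $\sum_{j\ne i}D_{ij}$ is even and, by (C1), the entries of $D$ sum to zero. Move a centre from side $i$ to side $j$, with its ends on the sides $(i,l)$, $(i,i)$ or $(i,j)$, where $i,j,l$ are distinct. The edge counts change by
\[
\langle ij\rangle+\langle jl\rangle-\langle il\rangle-\langle ii\rangle,\qquad 2\langle ij\rangle-2\langle ii\rangle,\qquad\langle jj\rangle-\langle ii\rangle
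\]
respectively, where $\langle ij\rangle$ denotes a unit vector. The opposite changes are possible too. The pairs $i\neq j$ with $D_{ij}$ odd form a graph with even degrees, which is a sum of triangles modulo $2$. So moves of the first kind make all these entries even. Moves of the second kind then make them zero, and moves of the third kind clear the diagonal. Now $D=0$, and by \eqref{degD} side $i$ has $n_{ai}$ free vertices. We do this in each layer. If $s=0$ we are done.

\emph{Parities.} Let $D'_{ij}$ be the number of odd colours of $\cC$ between the sides $i$ and $j$, minus the number of odd edges of $H$ between them. The total number of odd edges is congruent to $\sum_u\deg(u)\chi(u)$, and free vertices have degree $2$. By (C3), the entries of $D'$ therefore have even sum.

Reverse the parity of a centre on side $i$ whose ends are on the sides $j$ and $l$. This changes $D'_{ij}$ by $\pm1$, $D'_{il}$ by $\pm1$, and the number of odd free vertices on side $i$ of its layer by $\pm1$. The three signs can be chosen independently by choosing the pattern; if $j=l$ the first two changes add up. Passing from pair to pair through common sides, we make all entries of $D'$ but one vanish. The last entry is even, and is removed by moves with $j=l$ and the first two signs equal. Finally, suppose that $\Gamma_0T\ne\Gamma$, so that seats have a parity. Moves with $j=l$ and the first two signs opposite then correct the numbers of odd free vertices without changing $D'$.
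\end{proof}

We fix such a typing and such a family. From now on all labels respect the typing, and all cherries are taken from this family.

\subsection{Selectors}
\begin{defin}
Let $r_1,\dots,r_d$ be distinct resources of one class. A \emph{selector} for them consists of some cherries, labels for all their ends, and a set $K$ of resources containing no $r_k$, with the following property. For every $k$, the centres can be labelled so that the vertices and edges of the cherries occupy each member of $K\cup\{r_k\}$ once, and nothing else. We call $K$ the \emph{core}.
\end{defin}

Suppose that we have selectors for the $d-1$ pairs $\{r_k,r_{k+1}\}$, on different cherries, whose cores are disjoint and avoid $r_1,\dots,r_d$. Together they can occupy their cores and all of $r_1,\dots,r_d$ except any prescribed one. We call this a \emph{chain} on $r_1,\dots,r_d$.

\begin{lem}\label{selector}
There is an absolute constant $\gamma>0$ with the following property. Let $r_1,\dots,r_d$ be distinct resources of one class, where $1\le d\le100$, and let $Q$ be a set of at most $\gamma N$ resources. Then there is a selector for $r_1,\dots,r_d$ whose core avoids $Q$. It uses $O(1)$ cherries, of which only the patterns are prescribed.
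\end{lem}
\begin{proof}
We argue as if the ends of each cherry were adjacent; when they are not, one colour is simply omitted from the core. There are four steps. Each uses the previous ones $O(1)$ times, with $Q$ enlarged by $O(1)$ resources, so it suffices to decrease $\gamma$ from one step to the next.

\smallskip
STEP 1: \emph{two colours in good position.} Let $r_1=[p]_{ji}$ and $r_2=[p\delta]_{ji}$. Suppose that $\delta=q^{-2}\notin T$ and that $[q]_{ii}\notin Q\cup\{r_1,r_2\}$. Note that $[q]_{ii}$ is proper and that
\[
[q\delta]_{ii}=[q^{-1}]_{ii}=[q]_{ii}.
\]
Paint a perfect matching of $K_{3,3}$ red and the remaining $6$-cycle blue, and fix a blue edge $e^*$. Choose independent uniform variables $x_f\in\Gamma_0$ for the red edges $f$, and $z_e\in\Gamma_0$ for the blue edges $e\neq e^*$.

To each vertex of $K_{3,3}$ we attach a cherry of $H_1$. Let $f$ be the red edge at that vertex. The centre has the two possible labels $(x_f)_i$ and $(\delta^{-1}x_f)_i$. Each blue edge $e\ne e^*$ at the vertex gives an end labelled $(z_ex_f)_i$. The edge $e^*$ gives an end labelled $(px_f)_j$ at its left vertex, and an end labelled $(qx_f)_i$ at its right vertex. The types of all these points do not depend on the variables.

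An end labelled $wx_f$ has difference $w$ with the first label of the centre, and $w\delta$ with the second. Give the first label to the left centres and the second label to the right centres, or the other way round. In both cases the centres occupy the seats of the six points $x_f$ and $\delta^{-1}x_f$. In both cases the edges at the centres have the colours $[z_e]_{ii}$, $[z_e\delta]_{ii}$ and $[q]_{ii}$, together with one more colour. This colour is $r_1$ in the first case and $r_2$ in the second.

The core thus consists of $[q]_{ii}$ and of the following resources, grouped by the variables they involve.
\begin{itemize}
\item For each red $f$: the seats of $x_f$ and $\delta^{-1}x_f$, and of at most one of $px_f$ and $qx_f$.
\item For each blue $e\neq e^*$: the colours of $z_e$ and $z_e\delta$, and of at most one of $pz_e^{-1}$ and $qz_e^{-1}$.
\item For each adjacent pair $e,f$ with $e\ne e^*$ blue and $f$ red: the seat of $z_ex_f$.
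\item For each adjacent pair of blue edges $e,e'\neq e^*$: the colour of $z_ez_{e'}^{-1}$.
\end{itemize}
Each of these is an at most two-to-one function of each of its variables. So it is improper, or lies in $Q\cup\{r_1,r_2,[q]_{ii}\}$, with probability $O(\gamma)$. Two of them that involve different sets of variables coincide with probability $O(1/N)$.

It remains to compare resources with the same variable. Let $w\in\{p,q\}$. If $w=p$ we may assume $j=i$, since otherwise the sides distinguish the resources. Then $[w]_{ii}$ and $[w\delta]_{ii}$ are proper, so none of $\delta$, $w$, $w\delta$ lies in $T$. As $T$ is central, $x_f$, $\delta^{-1}x_f$ and $wx_f$ have distinct seats. For the colours, write $z=z_e$. The equations $z=z\delta$, $zw^{-1}=z$ and $zw^{-1}=z\delta$ have no solution. By \eqref{quad}, each of the equations $z^{-1}=z\delta$, $wz^{-1}=z$ and $wz^{-1}=z\delta$ has at most two. Hence, for small $\gamma$, we get the required selector with positive probability.

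\smallskip
STEP 2: \emph{any two colours.} Write $r_1=[p_0]_{ji}$ and $r_2=[p_3]_{ji}$, where $p_3\in p_0\Gamma_0$. Choose $p_1,p_2\in p_0\Gamma_0$ independently and uniformly. For $k=1,2,3$ put $\delta_k=p_{k-1}^{-1}p_k\in\Gamma_0$, and choose $q_k$, as a function of $\delta_k$, with $q_k^{-2}=\delta_k$. We want no $\delta_k$ to lie in $T$. We also want the five colours $[p_1]_{ji}$, $[p_2]_{ji}$ and $[q_k]_{ii}$ to be proper, distinct and outside $Q\cup\{r_1,r_2\}$.

As in Step 1, all failures have total probability $O(\gamma)$, apart from $[q_1]_{ii}=[p_1]_{ji}$ and $[q_3]_{ii}=[p_2]_{ji}$. These two require $i=j$. The first implies that $p_1=p_0^{-1}$ or $p_1^3=p_0$. The second implies that $p_2=p_3^{-1}$ or $p_2^3=p_3$. Since $p_0\ne p_0^{-1}$ and inversion permutes $p_0\Gamma_0$, at most half of this coset satisfies $x^3=p_0$. The same holds for $p_3$. By independence we succeed with probability at least $1/4-O(\gamma)>0$.

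Step 1 now gives a chain on $[p_0]_{ji},\dots,[p_3]_{ji}$ with cores outside $Q$. By leaving out the last or the first colour, it acts as a selector for $r_1,r_2$.

\smallskip
STEP 3: \emph{seats.} Write $r_k=(a,i,x_kT)$, with all the $x_k$ of the same parity. Take a cherry of $H_a$ whose centre has the possible labels $(x_k)_i$. By Lemma \ref{greedy}, applied twice, we can label its ends with even points $y_i$ and $z_i$ so that their seats and the $2d+1$ colours $[yx_k^{-1}]_{ii}$, $[zx_k^{-1}]_{ii}$ and $[yz^{-1}]_{ii}$ are distinct resources outside $Q\cup\{r_1,\dots,r_d\}$. By Step 2, add a chain on the $d$ colours $[yx_k^{-1}]_{ii}$ and a chain on the $d$ colours $[zx_k^{-1}]_{ii}$, with cores avoiding $Q$ and everything chosen before. When the centre takes $r_k$, the chains occupy the colours that the cherry leaves unused. So we have a selector.

\smallskip
STEP 4: \emph{colours.} Write $r_k=[p_k]_{ji}$, with all the $p_k$ of the same parity. Choose $y\in\Gamma_0$ such that, in the first layer, the seats of $y_j$ and of the points $(p_k^{-1}y)_i$ lie outside $Q$. The seat of $y_j$ differs from the others, because $p_k\notin T$ if $i=j$. Take a cherry of $H_1$ with one end labelled $y_j$ and with the possible labels $(p_k^{-1}y)_i$ for its centre. The edge between these two vertices has colour $r_k$.

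By Lemma \ref{greedy}, label the other end with an even point $z_i$ whose seat, and whose colours to the $d+1$ points above, are distinct resources that avoid $Q$, the $r_k$ and the seats above. By Step 2, add a chain on the $d$ colours joining $z_i$ to the possible centres. By Step 3, add a chain on the distinct seats of the possible centres. Again the cores are chosen to avoid $Q$ and everything chosen before, and the result is a selector.
\end{proof}

\subsection{Balanced labellings}
The selectors will remove an irregular set of resources. The next two lemmas restore exact uniformity on what is left.

\begin{lem}\label{balance}
Let $\xi_1,\dots,\xi_k$, with $k\le6$, be pairwise independent random variables on a finite probability space, where $\xi_i$ is uniform on a set $W_i$. Let $W_i'\subseteq W_i$ satisfy $|W_i'|\ge(1-\eta)|W_i|$, where $\eta=10^{-4}$. Then there is a probability measure, of density at most $2$ with respect to the original one, under which each $\xi_i$ is uniform on $W'_i$.
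\end{lem}
\begin{proof}
Let $\mathcal F$ be the vector space of tuples $f=(f_1,\dots,f_k)$ such that $f_i:W_i\to\mathbb R$ vanishes outside $W_i'$ and all the $f_i$ have the same mean $\mu(f)$. We use the supremum norm. Put
\[
\Lambda f=\sum_i f_i(\xi_i)-(k-1)\mu(f).
\]
Then $|\Lambda f|\le11\|f\|$, and pairwise independence gives $\mathbb E[\Lambda f\mid\xi_i=w]=f_i(w)$.

Let $E$ be the event that $\xi_i\in W_i'$ for all $i$. Define a linear map $\Theta:\mathcal F\to\mathcal F$ by
\[
(\Theta f)_i(w)=\mathbb E[1_E\,\Lambda f\mid\xi_i=w].
\]
For $w\in W'_i$ we have $\mathbb P(E^c\mid\xi_i=w)\le5\eta$, again by pairwise independence. Hence $\|f-\Theta f\|\le55\eta\|f\|$, and so $\Theta$ is invertible.

Let $g_i$ equal $|W_i|/|W_i'|$ on $W_i'$ and $0$ elsewhere, so that $g\in\mathcal F$ and $\mu(g)=1$. Put $f=\Theta^{-1}g$. From $\|f-g\|\le55\eta(\|g\|+\|f-g\|)$ we get $\|f-g\|\le0.01$. On $E$ we have $1\le\Lambda g\le1.01$, and therefore $0\le\Lambda f\le2$. Since $\Theta f=g$, the function $1_E\Lambda f$ is the required density.
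\end{proof}

\begin{lem}\label{pieces}
Let $U$ be a set of resources that misses at most $10^{-6}N$ members of each class. Let $B$ be a path or a cycle of $H$ with at most $L$ vertices, all free. Then there is a random labelling of $B$ such that:
\begin{itemize}
\item[1)] each element of $B$ occupies a uniformly distributed member of $U$ in its class;
\item[2)] any two distinct elements occupy any two given resources with probability $O_L(N^{-2})$.
\end{itemize}
\end{lem}
\begin{proof}
A path can be closed into a cycle by adding three auxiliary vertices of arbitrary types, which are forgotten afterwards. So we assume that $B$ is a cycle.

Start from the uniform measure on all labellings that respect the typing. Associate with each vertex its label $x$, and with each edge the difference $xy^{-1}$ of the labels of its ends, in a fixed order. Each of these variables is uniform on a coset $W$ of $\Gamma_0$. Any two are independent, because one of them involves a vertex that the other does not. Let $W'\subseteq W$ consist of the values that give a resource in $U$. Then $|W'|\ge(1-10^{-5})|W|$. All resources of the relevant class come from the same number of values in $W$. So 1) holds if each variable is uniform on its set $W'$, and 2) holds for every measure of density $O_L(1)$.

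If $B$ is a triangle, apply Lemma \ref{balance} to its six variables. Otherwise choose at least two \emph{anchor} vertices that cut $B$ into segments with one or two inner vertices each. For each segment consider the ordered pair of labels of its anchors, as a single variable, together with the variables of its inner vertices and of its edges. These are at most six pairwise independent variables. Lemma \ref{balance} gives a measure on the labellings of the segment under which each is uniform on its set $W'$; for the pair of anchors we use the product of the two sets.

Now label the anchors of $B$ independently and uniformly in their sets $W'$. Then label the inner vertices of the segments independently, according to the measures above conditioned on the anchors. Each segment, with its anchors, has exactly the distribution given by Lemma \ref{balance}. Each anchor and each segment contributes a factor of at most $2$ to the density.
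\end{proof}

\subsection{The labelling}
We can now prove Proposition \ref{main}. Choose positive constants $\alpha$, $\zeta$, $\rho$, $1/L$ and $\eps$, in this order, each sufficiently small in terms of $\kappa$, $\gamma$ and the previous ones. Then take $N$ sufficiently large.

\smallskip
\emph{Cutting $H$.} Choose a set $X$ of $O(N/L)$ vertices, containing $P$ and its neighbours, such that every component of $H-X$ has at most $L$ vertices. We call these components \emph{pieces}. Only $O(N/L)$ elements lie in no piece, and only $O(N/L)$ of our cherries meet $X$.

Put each piece independently in a family $\cA$ with probability $\alpha$, in a family $\cR$ with probability $\rho$, and otherwise in a family $\cM$. By Chebyshev's inequality we may assume that $\cA$ contains $O(\alpha N)$ elements and at least $\alpha\kappa N/2$ cherries of each pattern. Likewise $\cR$ contains $O(\rho N)$ elements and at least $\rho\kappa N/2$ cherries of each pattern. For a class $c$, let $a_c$ and $t_c$ be the numbers of elements of class $c$ in $\cA$ and in $\cR$. Let $b_c$ be the number of the remaining elements of class $c$. By Lemma \ref{typing}, the class has $a_c+t_c+b_c$ available resources.

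\smallskip
\emph{The reservoir.} Put each available resource in a set $Z$ independently with probability $\zeta$. With positive probability the following hold.
\begin{itemize}
\item[(Z1)] For every class $c$, the set $Z_c=Z\cap c$ has size between $\zeta N/10$ and $2\zeta N$.
\item[(Z2)] Given a layer, a type and at most two distinct points, there are at least $\zeta^3N/4$ points of that type whose seat and whose colours to the given points are distinct members of $Z$.
\item[(Z3)] Given a proper colour $[d]_{ij}$, there are at least $\zeta^2N/4$ elements $x\in\Gamma_0$ such that the seats of $(dx)_i$ and $x_j$ in the first layer are distinct members of $Z$.
\end{itemize}
Indeed, the means in (Z2) and (Z3) are at least $\zeta^3N/3$ and $\zeta^2N/3$. This follows from Lemma \ref{greedy}, and from the fact that $d\notin T$ if $i=j$. Each resource affects each count by $O(1)$. By McDiarmid's inequality, each of the $O(N^2)$ conditions fails with probability exponentially small in $N$.

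\smallskip
\emph{The absorber.} Put $m_c=|Z_c|-t_c$. Since $\rho$ is small compared with $\zeta$, the number $m_c$ is large and at least $t_c$. Choose a set $Y_c$ of $2m_c$ available resources of class $c$ outside $Z$, and put $Y=\bigcup_c Y_c$. Take a bipartite graph with parts $J_c$ and $Y_c\sqcup Z_c$ as in Theorem \ref{template}.

For each $c$ and each vertex of $J_c$ in turn, use Lemma \ref{selector} to build a selector for its neighbourhood on new cherries of $\cA$. We let its core avoid the unavailable resources, $Y\cup Z$ and all earlier cores. Altogether this involves $O(\zeta N)$ cherries and resources, so it is possible.

Next, by Lemma \ref{greedy}, label one by one the vertices of $\cA$ that are not in these cherries, using only new available resources outside $Y\cup Z$. Each such vertex has at most two labelled neighbours, and is adjacent to no centre of a selector. Only $O(\alpha N)$ resources have to be avoided.

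Let $K$ consist of the cores and of the resources just used. Each selector will occupy exactly one resource outside its core, so $|K\cap c|=a_c-3m_c$. Let $U$ be the set of available resources outside $K\cup Y\cup Z$. Then
\begin{equation}\label{count}
|U\cap c|=(a_c+t_c+b_c)-(a_c-3m_c)-2m_c-(m_c+t_c)=b_c .
\end{equation}

\smallskip
\emph{The main part.} The set $U$ misses $O(\alpha N)$ resources, so Lemma \ref{pieces} applies to every piece $B\in\cM$. We form a weighted hypergraph on $\cM\cup U$. Each labelling of $B$ in which the elements occupy distinct members of $U$ gives an edge, consisting of $B$ and these resources. Its weight is the probability of the labelling, and the weights of equal edges are added.

The edges have size at most $2L+1$. The weight through a piece lies between $1-O_L(1/N)$ and $1$. The weight through a resource is at most $1$, by \eqref{count}, since at most $b_c$ elements of class $c$ lie in $\cM$. There are $O(N)$ pieces, so the weight through any pair of vertices is $O_L(1/N)$. By Theorem \ref{kahn}, we can label all but $o(N)$ pieces of $\cM$ with distinct resources from $U$. By \eqref{count}, only $O(N/L)$ members of $U$ remain unoccupied.

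\smallskip
\emph{Using up $U$.} Assign to each of these remaining resources its own cherry in $\cR$, of a suitable pattern. This is possible because $1/L$ is small compared with $\rho\kappa$. If the resource is a seat, label the centre so that it occupies this seat. If it is a colour, use (Z3) to label the centre and one end so that their edge has this colour and their seats are new members of $Z$. No other edge acquires a colour, since the cherries are separated and no piece is adjacent to $P$ or to another piece.

Now label all the remaining vertices outside $\cA$ one by one, using (Z2), so that every newly occupied resource is a new member of $Z$. Each such vertex has at most two labelled neighbours, and their labels are distinct. It is adjacent to no centre of a selector. Only $O(\rho N)$ members of $Z$ are ever used, and each excludes $O(1)$ choices. As $\rho$ is small compared with $\zeta^3$, the process never gets stuck.

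\smallskip
\emph{Conclusion.} The $b_c+t_c$ elements of class $c$ outside $\cA$ now occupy distinct resources of $U\cup Z$, including all of $U\cap c$. By \eqref{count} they occupy exactly $t_c$ members of $Z_c$. The set $Z'_c$ of unoccupied members of $Z_c$ therefore has size $m_c$. Match $J_c$ with $Y_c\cup Z_c'$, and let each selector occupy the resource matched with it. Every available resource is then occupied exactly once, which proves Proposition \ref{main}. \qed

\section{Solution to the Oberwolfach problem with a prescribed group}
In this section $T=\{1\}$, and $v_0$ denotes a sufficiently large absolute constant. Each layer will have exactly $\sigma N$ vertices, so (C1) holds. Define the \emph{deficiency} of side $i$ in layer $a$ as the sum of $2-\deg(u)$ over its pinned vertices $u$. Then $2n_{ai}+d_{ai}$ is $2N$ minus this deficiency. In the format $(2,1,\{1\})$, with sides $0$ and $1$ of deficiencies $f_0$ and $f_1$, condition (C2) reads
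\begin{equation}\label{two}
2N-f_i=2e_{ii}+e_{01}\qquad(i=0,1),
\end{equation}
where $e_{ij}$ is the number of colours of $\cC$ between the sides $i$ and $j$.

\begin{thm}\label{trans}
Let $F$ be a $2$-regular graph of order $v\ge v_0$, where $v\not\equiv1\pmod4$. Let $\Gamma$ be an admissible group of order $n=\lfloor (v-1)/2\rfloor$. Then $OP(F)$ has a solution on whose factors $\Gamma$ acts sharply transitively. On the vertices, $\Gamma$ has two regular orbits and fixes the remaining one or two.
\end{thm}
\begin{proof}
We use the format $(2,1,\{1\})$.

CASE 1: $v=2n+1$, so that $n$ is odd. Let $H$ be obtained from $F$ by deleting a vertex $\infty$, and pin its neighbours at $1_0$ and $1_1$. Let $\cC$ consist of all proper colours. Then \eqref{two} reads $2n-1=(n-1)+n$. Label $H$ by Proposition \ref{main} and put back $\infty$. We get a copy of $F$ with exactly one edge in each orbit of edges of $K_v$, and Proposition \ref{diff} applies.

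CASE 2: $v=2n+2$. Delete from $F$ two vertices $\infty$ and $\infty'$ at distance at least $4$. Pin the neighbours of $\infty$ at $1_0,1_1$, and those of $\infty'$ at $g_0,h_1$, where $1,g,h$ are distinct.

If $n$ is odd, let $\cC$ consist of all proper colours except one colour $I$ between the two sides, different from $[1]_{01}$ and $[gh^{-1}]_{01}$. Then \eqref{two} reads $2n-2=(n-1)+(n-1)$.

If $n$ is even, let $\cC$ consist of all proper colours, and put $I=[\tau]_{00}\cup[\tau]_{11}$. Then \eqref{two} reads $2n-2=(n-2)+n$, and we choose $\chi(g)+\chi(h)$ so that (C3) holds.

In both cases $I$ and the edge $\{\infty,\infty'\}$ form a perfect matching. Propositions \ref{main} and \ref{diff} give an $F$-factorization of its complement.
\end{proof}

\begin{thm}\label{odd}
Let $F$ be a $2$-regular graph of odd order $v\ge v_0$, and let $G$ be a group whose order is odd and divides $(v-1)/2$. Then $OP(F)$ has a solution on which $G$ acts, fixing one vertex and permuting semiregularly both the other vertices and the factors.
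\end{thm}
\begin{proof}
Write $n=(v-1)/2=2^sm$ with $m$ odd. Replacing $G$ by its product with a cyclic group, we may assume that $|G|=m$. The case $s=0$ is contained in Theorem \ref{trans}.

\smallskip
CASE 1: $s=1$. Use the group $G$, of order $N=m=2h+1$, in the format $(4,2,\{1\})$ with sides $1,2,3,4$. Both layers are copies of $F$ minus a vertex $\infty$. Pin the neighbours of $\infty$ at $1_1,1_2$ in the first layer and at $1_3,1_4$ in the second. Let $\cC$ consist of all proper colours. With $k=\lfloor h/2\rfloor$, set
\[
e^1_{ii}=k,\qquad e^1_{12}=2h+1-2k,\qquad e^1_{34}=2h+2-2k,\qquad e^1_{13}=e^1_{14}=e^1_{23}=e^1_{24}=h .
\]
Set $e^2_{ii}=h-k$, and $e^2_{ij}=N-e^1_{ij}$ for $i\neq j$. The sums $2e^a_{ii}+\sum_{j\ne i}e^a_{ij}$ equal $2N-1$ on the sides where layer $a$ has a pinned vertex, and $2N$ on the others. Also $|e^1_{ij}-e^2_{ij}|\le5$. So (C2) holds. Proposition \ref{main} gives two copies of $F$ that together meet each orbit of edges once, and Proposition \ref{diff} applies.

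\smallskip
CASE 2: $s\ge2$. Put $\Gamma=G\times\Z_{2^s}$ and take the vertex set $(\Gamma\times\{0,1\})\cup\{\infty\}$. We look for disjoint sets of edges $\Sigma$, $A$ and $A'$ such that:
\begin{itemize}
\item $\Sigma\cup A$ and $\Sigma\cup A'$ are copies of $F$;
\item $A$ and $A'$ are invariant under $\tau$;
\item each $\Gamma$-orbit of edges meets $\Sigma\cup A\cup A'$ either in a single edge of $\Sigma$, the orbit being regular, or in a single $\langle\tau\rangle$-orbit contained in $A$ or in $A'$.
\end{itemize}
Let $R$ be a union of cosets of $G$ such that $\Gamma=R\sqcup R\tau$. Given such sets, the graphs $(\Sigma\cup A)g$ for $g\in R$ and $(\Sigma\cup A')g$ for $g\in R\tau$ partition the edges, and $G$ permutes them semiregularly. The idea of modifying half of the translates, and the first modification below, come from \cite{DFHMR}; see also \cite{SDTBD}. We use the format $(2,1,\{1\})$.

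Suppose first that $F$ has a cycle of length at least $5$. Pin four consecutive vertices of it at $1_0,\tau_0,1_1,\tau_1$, in this order, and put
\[
A=\bigl\{\{1_0,\tau_0\},\{1_1,\tau_1\}\bigr\},\qquad A'=\bigl\{\{1_0,1_1\},\{\tau_0,\tau_1\}\bigr\}.
\]
Replacing $A$ by $A'$ only interchanges the two middle vertices. Choose a vertex $\infty$ at distance at least $3$ from these four, and pin its neighbours at $g_0,h_1$, where $g,h,gh^{-1}\notin\langle\tau\rangle$. Let $H=F-\infty-A$, and let $\cC$ consist of all proper colours except $[1]_{01}$. Both deficiencies are $3$, so \eqref{two} reads $2n-3=(n-2)+(n-1)$. We choose $\chi(g)+\chi(h)$ so that (C3) holds. Label $H$ by Proposition \ref{main}, and let $\Sigma$ consist of its edges and the two edges at $\infty$.

Suppose now that all cycles of $F$ have length $3$ or $4$. Since $v\equiv1\pmod4$, there are at least three triangles. For $g,h\in\Gamma$, let $A$ and $A'$ be the edge sets of the triangles
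\begin{align*}
A:&\quad(\infty,1_0,\tau_0),\quad(1_1,g_0,h_0),\quad(\tau_1,(g\tau)_0,(h\tau)_0),\\
A':&\quad(\infty,1_1,\tau_1),\quad(1_0,g_0,(h\tau)_0),\quad(\tau_0,(g\tau)_0,h_0).
\end{align*}
Both sets are $\tau$-invariant, and they cover the same vertices. They account for the two orbits at $\infty$, for $[\tau]_{00}$ and $[\tau]_{11}$, and for the colours
\[
[g]_{01},\quad[h]_{01},\quad[gh^{-1}]_{00},\quad[g]_{00},\quad[h\tau]_{00},\quad[gh^{-1}\tau]_{00}.
\]
For all but $O(n)$ pairs $(g,h)$, the nine vertices are distinct and these six colours are proper and distinct. Fix such a pair, and let $\cC$ consist of the other proper colours. Let $H$ be $F$ minus three triangles, together with eight isolated vertices pinned at the points above.

On side $0$, \eqref{two} reads $2n-12=(n-10)+(n-2)$. On side $1$ it reads $2n-4=(n-2)+(n-2)$. As $\tau$ is even, there are $n/4+n/4+n/2=n$ odd proper colours, an even number. The six omitted colours are those of two triangles, so an even number of them are odd. Thus (C3) holds, and we take for $\Sigma$ the edges of $H$, labelled by Proposition \ref{main}.
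\end{proof}

No other group can act on a solution of every instance, because of the following example.

\begin{prop}\label{obstr}
For every odd $v\ge v_0$ there is a $2$-regular graph $F$ of order $v$ such that the automorphism group of any solution to $OP(F)$ has odd order dividing $(v-1)/2$.
\end{prop}
\begin{proof}
Choose a prime $\ell_1$ between $0.26v$ and $0.3v$, and write $v-\ell_1=2h$. Let $\ell_2,\ell_3$ be $h\pm1$ if $h$ is even, and $h\pm2$ if $h$ is odd. These three numbers are odd and pairwise coprime, and lie between $0.26v$ and $0.38v$. Let $F$ consist of three cycles of these lengths.

Let $\varphi$ be an automorphism of prime order $p$ of a solution, and suppose that it preserves some factor. Let $W$ be the set of fixed vertices, and put $f=|W|<v$. A factor containing an edge preserved by $\varphi$ is itself preserved. In a preserved factor, each of the three cycles is preserved.

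If $p$ is odd, $\varphi$ rotates the cycles of a preserved factor, and it does so trivially when $p$ does not divide the length. So two cycles lie in $W$ and $f>v/2$. Moreover, no edge of a preserved factor leaves $W$. Hence a factor with an edge leaving $W$ is not preserved, and $W$ is independent in it. This is impossible, since $f>v/2$.

If $p=2$, each cycle of a preserved factor either lies in $W$ or is reflected, with one fixed vertex and one reversed edge. Let $j\ge1$ be the number of reflected cycles. If $j=3$ then $f=3$; if $j=2$ then $v/4<f<v/2$; and if $j=1$ then $f>v/2$. So $j$ is the same for all preserved factors. Each of them has $j$ reversed edges and $f-j$ edges inside $W$. Together they contain all the $(v-f)/2$ reversed edges and all the $\binom f2$ edges inside $W$. Therefore
\[
(v-f)(f-j)=jf(f-1).
\]
For $j=3$ this reads $0=18$. For $j=2$ it implies that $f-2$ divides $4$. For $j=1$ it gives $v=2f$. All three are impossible.

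Thus the automorphism group acts semiregularly on the $(v-1)/2$ factors. It has no involution, since an involution reverses some edge and so preserves a factor.
\end{proof}

Theorem \ref{odd} and Proposition \ref{obstr} together give our main result.

\begin{thm}\label{class}
Let $v\geq v_0$ be odd. For a group $G$ the following are equivalent:
\begin{itemize}
\item[1)] for every $2$-regular graph $F$ of order $v$, some solution to $OP(F)$ has a group of automorphisms isomorphic to $G$;
\item[2)] the order of $G$ is odd and divides $(v-1)/2$.
\end{itemize}
\end{thm}

\begin{rem}
Proposition \ref{obstr} shows that the hypothesis $v\not\equiv1\pmod4$ cannot be removed from Theorem \ref{trans}. It also shows that, for large $v=2^k+1$, there are instances all of whose solutions have trivial automorphism group.
\end{rem}

The theorem of \cite{C} applies to all locally finite graphs with at least one edge. This suggests the following question.

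\begin{prob}
Fix $k\geq 3$. Let $F$ be a $k$-regular graph of large order $v\equiv1\pmod k$, and let $G$ be a group of odd order dividing $(v-1)/k$. Does $K_v$ have a $G$-invariant decomposition into copies of $F$, with $G$ acting faithfully?
\end{prob}

\section{Existence of $1$-rotational solutions}
For cyclic groups, the necessity of the two conditions below is shown in \cite[Propositions 3.3 and 3.4]{SDTBD}, building on \cite{BR}. The reduction to a graph of half the size is also described in \cite{SDTBD}. We include the short arguments, since we allow any admissible group.

\begin{thm}\label{onerot}
Let $F$ be a $2$-regular graph of order $v=2n+1\ge v_0$ with $r$ cycles of even length. Let $\Gamma$ be an admissible group of order $2n$, for instance $\Z_{2n}$. Then $OP(F)$ has a $1$-rotational solution under $\Gamma$ if and only if:
\begin{itemize}
\item[1)] exactly one odd integer $\ell$ occurs an odd number of times as a cycle length of $F$;
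\item[2)] if $\ell=3$, then $\lfloor n/2\rfloor+rn$ is even.
\end{itemize}
\end{thm}
\begin{proof}
The vertex set is $\Gamma\cup\{\infty\}$, and there is a single side. We have $\chi(\tau)\equiv n\pmod 2$. There are $n-1$ proper colours, of which $\lfloor n/2\rfloor$ are odd.

Suppose that a solution exists. Since $\Gamma$ is transitive on the edges at $\infty$, it is transitive on the $n$ factors, and each factor has stabilizer $\langle\tau\rangle$. Hence a factor $\Sigma$ contains exactly one edge $\{x,x\tau\}$, and exactly one pair $\{e,e\tau\}$ of edges of each proper colour. As $\infty$ is the only vertex fixed by $\tau$, the cycle through it is reflected, has odd length, and contains the edge $\{x,x\tau\}$. Every other cycle is either exchanged with another one, or is rotated by a half turn and so has even length. This proves 1), with $\ell$ the length of the cycle through $\infty$.

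Let $r'$ be the number of rotated cycles, so that $r'\equiv r\pmod 2$. Take one cycle from each exchanged pair, and a path from some vertex $y$ to $y\tau$ in each rotated cycle. If $\ell=3$, these contain each proper colour exactly once. Summing the parities of their edges gives $\lfloor n/2\rfloor\equiv r'\chi(\tau)\pmod2$, which is 2).

Conversely, assume 1) and 2). Set aside one $\ell$-cycle of $F$, and pair up as many of the other cycles as possible with cycles of the same length. The unpaired ones have distinct even lengths $2k_1,\dots,2k_{r'}$. Thus $r'\le\sqrt v$ and $r'\equiv r\pmod2$. Let $H$ consist of:
\begin{itemize}
\item one cycle from each pair;
\item for each $j$, a path with $k_j$ edges, whose ends are pinned at $y_j$ and $y_j\tau$;
\item a path with $(\ell-1)/2$ vertices, whose ends are pinned at $x$ and $x'$, where $x=x'$ if $\ell=3$.
\end{itemize}
We choose the points $y_j$, $x$ and (if $\ell>3$) $x'$ in distinct cosets of $\langle\tau\rangle$. Use the format $(1,1,\langle\tau\rangle)$, and let $\cC$ consist of all proper colours. The graph $H$ has $n+r'$ vertices, and its pinned vertices occupy $|P|-r'$ of the $n$ seats, so (C1) holds. It has $n-1$ edges, which gives (C2). Condition (C3) reads
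\[
\lfloor n/2\rfloor\equiv r'\chi(\tau)+\chi(x)+\chi(x')\pmod2 .
\]
For $\ell=3$ this is 2), and for $\ell>3$ we ensure it by the choice of $x$ and $x'$.

Label $H$ by Proposition \ref{main}. Let $\Sigma$ consist of $H$, $H\tau$ and the edges $\{\infty,x\}$, $\{\infty,x\tau\}$ and $\{x',x'\tau\}$. Then $\Sigma$ is a $\tau$-invariant copy of $F$ on $\Gamma\cup\{\infty\}$, and it meets every $\Gamma$-orbit of edges in exactly one $\langle\tau\rangle$-orbit. Its $n$ translates form the required solution.
\end{proof}

Buratti and Rinaldi \cite{BR} showed that all the involutions of a group acting $1$-rotationally on a solution are conjugate. Theorem \ref{onerot} covers all abelian groups with this property, but it leaves the following question open.

\begin{prob}
For a large non-admissible group of even order whose involutions are all conjugate, determine the graphs $F$ such that $OP(F)$ has a $1$-rotational solution under that group.
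\end{prob}

\end{document}
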